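\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
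\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Hochschild cohomology for Lie superalgebras]{On Hochschild cohomology for enveloping algebras of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild cohomology of the enveloping algebra $U(\g)$, where $\g$ is $\gl(m|n)$ or a basic classical Lie superalgebra other than $\psl(n|n)$. The answer is expressed through invariant polynomials on the subalgebras obtained from $\g$ by removing isotropic roots.

As a consequence we solve the rigidity problem for the enveloping algebras of all basic classical Lie superalgebras. The algebra $U(\g)$ is rigid iff $\g$ is $\fsl(m|n)$ with $m\ne n$, $\osp(2m+1|2n)$, $\osp(2|2n)$ or $G(3)$. For $\osp(2m|2n)$ with $m\ge2$, $D(2,1;a)$ and $F(4)$ the space of first order deformations is infinite-dimensional, and all of them are unobstructed.
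\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Hochschild cohomology
\[
HH^{\bullet}(U(\g))=H^{\bullet}(\g;U(\g))
\]
of the enveloping algebra of a basic classical Lie superalgebra. For a semisimple Lie algebra it equals the center of $U(\g)$ tensored with $H^\bullet(\g)$. In particular the second group vanishes and $U(\g)$ is rigid, a basic fact in the theory of quantum groups. The proof uses complete reducibility of the adjoint action on $U(\g)$, which fails for superalgebras.

Scheunert and Zhang took up the question whether $U(\g)$ is still rigid, and proved that it is for $\fsl(m|1)$, see \cite{SZ1,SZ2}. Su and Zhang \cite{SuZ} proved the same for $\fsl(m|n)$, $m\neq n$, and $\osp(2|2n)$. The case of $\osp(1|2n)$ is like the classical one, and $D(2,1;a)$ has an obvious deformation. As far as we know, the question has remained open for the other orthosymplectic superalgebras, for $G(3)$ and for $F(4)$, and the higher groups were not known in positive defect.

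We compute all these groups. It turns out that rigidity fails in the whole series $\osp(2m|2n)$, $m\ge2$, and for $F(4)$. The first deformation occurs in polynomial degree $(m-1)(2n-1)$ and $3$ respectively, so in general it is not a deformation of the Lie superalgebra itself.

The value of a cocycle at an odd element $x$ defines a vector in the fiber $M_x$ of the module of coefficients. These fibers were introduced by Duflo and Serganova \cite{DS}; see \cite{GHSS} for elements with semisimple square. We show that for a class of modules containing $U(\g)$ a relative cohomology class is determined by its values, and we find which values occur. The main tool is the theorem on splitting subgroups due to Serganova, Sherman and Vaintrob \cite{SS1,SV,SSV}. The argument follows the pattern of the stable element theorem for finite groups \cite{CE}. Our modules are analogues of $p$-permutation modules \cite{Br}, and the answer has the form of Quillen's stratification \cite{Q}. For trivial coefficients the relative cohomology was found in \cite{BKN}, and the absolute cohomology in \cite{FL,Gr}.

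The paper is arranged as follows. Section 2 introduces admissible modules, and Section 3 the values of cocycles. The main results, Theorem~\ref{threl} and Theorem~\ref{thabs}, are stated in Section 4. They are proved in Sections 5 and 6. The rigidity problem is solved in Section 7.

\section{Isotropic roots and admissible modules}

We work over $\C$. Let $\g=\g_0\oplus\g_1$ be one of
\begin{equation}\label{list}
\gl(m|n),\quad \fsl(m|n)\ (m\ne n),\quad \osp(m|2n),\quad D(2,1;a),\quad G(3),\quad F(4),
\end{equation}
with $m,n\ge1$, see \cite{Kac}. It has a non-degenerate even invariant form. Let $G$ be an algebraic supergroup with Lie superalgebra $\g$ and connected reductive $G_0$. Fix a maximal torus $T\subset G_0$ with Lie algebra $\h$, and let $W$ be the Weyl group. For a root $\alpha$ let $h_\alpha\in\h$ be the vector corresponding to $\alpha$ under the form. For $x\in\g_1$ we write $x^2=\frac12[x,x]$.

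Let $S$ be the collection of all sets $B=\{\pm\beta_1,\dots,\pm\beta_k\}$, where the $\beta_i$ are linearly independent pairwise orthogonal isotropic roots. We call $k$ the rank of $B$. The largest rank is the defect $d$. We use two properties of the root systems, see \cite[Lemma 4.4 and the proof of Theorem 4.5]{DS}. First, all elements of $S$ of a given rank are $W$-conjugate. Second, for an isotropic root $\alpha$ and a root $\beta\neq\pm\alpha$,
\begin{equation}\label{orth}
(\alpha,\beta)=0\quad\text{implies}\quad[\g_{\pm\alpha},\g_\beta]=0 .
\end{equation}
For $B\in S$ put
\[
\h_B=\sum_{\beta\in B}\C h_\beta,\qquad
\fs_B=\h_B\oplus\bigoplus_{\beta\in B}\g_\beta,\qquad
\fl_B=\h\oplus\bigoplus_{\beta\perp B}\g_\beta .
\]
Then $\fs_B\cong\fsl(1|1)^k$ is an ideal in $\fl_B$. Let $X_B$ be the set of odd elements of $\fs_B$ whose components in all $\g_\beta$, $\beta\in B$, are non-zero. Their squares form a dense subset of $\h_B$.

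Take $\alpha_i=\varepsilon_i-\delta_i$, $1\le i\le d$, in the non-exceptional cases. In the exceptional cases $d=1$, and $\alpha_1$ is any isotropic root. Put
\[
B_k=\{\pm\alpha_1,\dots,\pm\alpha_k\},\qquad A=B_d,\qquad \fk=\h+\fs_A .
\]
There are $h_i'\in\h$ such that $\alpha_i(h_i')=1$ and $\beta(h_i')=0$ for each root $\beta\ne\pm\alpha_i$ orthogonal to $\alpha_i$. In the non-exceptional cases take the basis vector dual to $\varepsilon_i$, corrected by a scalar matrix for $\fsl(m|n)$. In the exceptional cases take a multiple of the coroot of an $\fsl(2)$-factor of $\g_0$. The subalgebras
\[
\fq_i=\C h_i'\oplus\C h_{\alpha_i}\oplus\g_{\alpha_i}\oplus\g_{-\alpha_i}\cong\gl(1|1)
\]
commute with each other. For $C\in S$, $C\subset A$, put $\fq_C=\bigoplus_{\alpha_i\in C}\fq_i$. This is an ideal in $\fl_C$ on which the form is non-degenerate. Passing to orthogonal complements we get direct sums of ideals
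\[
\fk=\fq_A\oplus\fz,\qquad \fl_{B_k}=\fq_{B_k}\oplus\g^{(k)},
\]
where $\fz\subset\h$ and $\g=\g^{(0)}\supset\dots\supset\g^{(d)}$. In the order of \eqref{list}, for $k\ge1$ the algebra $\g^{(k)}$ is
\[
\gl(m-k|n-k),\ \ \fsl(m-k|n-k),\ \ \osp(m-2k|2n-2k),\ \ \C,\ \ \fsl(2),\ \ \fsl(3),
\]
compare \cite[Remark 6.4]{DS}.

Projectivity over $\fq_C$ always refers to the category of finite-dimensional modules semisimple over the even part. In this category projective modules are injective, and they are the direct summands of modules induced from the even part.

\begin{definition}
Let $C\in S$, $C\subset A$. A finite-dimensional $\h$-semisimple $\fk$-module is \emph{elementary of type $C$} if $\fq_C$ acts on it by zero and it is projective over $\fq_{A\setminus C}$. A finite-dimensional $G$-module is \emph{admissible} if over $\fk$ it is a direct sum of elementary modules.
\end{definition}

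\begin{lemma}\label{lmadm}
The tensor product of elementary modules of types $C$ and $C'$ is elementary of type $C\cap C'$. The modules $S^r(\g)$ are admissible.
\end{lemma}

\begin{proof}
Let $N,N'$ have types $C,C'$. Put
\[
\fp=\fq_{A\setminus C}\oplus\fq_{C\setminus C'},\qquad
\fp'=(\fq_{A\setminus C})_0\oplus\fq_{C\setminus C'}.
\]
Over $\fp$, the module $N$ is a summand of $U(\fp)\otimes_{U(\fp')}V$ for some $V$. Hence $N\otimes N'$ is a summand of $U(\fp)\otimes_{U(\fp')}(V\otimes N')$. This module is projective, because $N'$ is projective over $\fp'$.

By the Krull--Schmidt theorem, a summand of an admissible module is admissible. So it remains to check that $\g$ is admissible. In $\fk$, the summand $\fz$ has type $A$. The summand $\fq_i$ has type $A\setminus\{\pm\alpha_i\}$, since the adjoint module of $\gl(1|1)$ is projective. Decompose $\fk^\perp=\bigoplus_{\beta\notin A}\g_\beta$ into eigenspaces of the central subalgebra $\h_A\subset\fk$. For a given eigenspace let $C$ consist of those $\pm\alpha_i$ for which $h_{\alpha_i}$ acts by zero. Then $\fq_C$ acts by zero, by \eqref{orth} and the choice of $h_i'$. The odd part of $\fq_{A\setminus C}$ acts through the Clifford algebra of a non-degenerate form. Therefore the eigenspace lies in a semisimple block and is projective.
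\end{proof}

Let $B\in S$ and $x\in X_B$. For any $G$-module $M$ put
\[
M_x=\Ker x/(\Ker x\cap xM),\qquad M_B=M^{\fs_B}/(M^{\fs_B}\cap\fs_BM).
\]
Since $x^2$ acts semisimply, $M_x$ is the homology of $x$ on $\Ker x^2$. The centralizer of $x$ acts on $M_x$, and $\fl_B$ acts on $M_B$.

\begin{lemma}\label{lmfib}
Let $M$ be admissible.
\begin{enumerate}
\item The inclusion $M^{\fs_B}\subset\Ker x$ induces an isomorphism $M_B\cong M_x$. For $B\subset A$ both spaces are isomorphic to the sum of those elementary summands whose type contains $B$.
\item If $C\in S$, $C\subset B$, then each $\fs_B$-invariant element of $M_C$ has a representative in $M^{\fs_B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugation we may assume $B\subset A$. Let $N$ be an elementary summand of type $C'$. If $B\subset C'$, then $N_B=N_x=N$. Otherwise $B$ contains some $\alpha_j\notin C'$. Then $N$ is free over $\Lambda(\g_{\alpha_j})$, hence $N_B=0$. Further, $x$ acts on $N$ as its component $x'\ne0$ in $\fq_{A\setminus C'}$. By PBW, a module induced from the even part has the form $V\oplus x'V$, where $x'$ is injective on $V$ and $x'^2V\subset V$. In such a module $\Ker x'\subset x'V$. Hence $N_x=0$, and (1) follows.

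The sum of the summands whose type contains $C$ maps to $M_C$ by an isomorphism of $\fk$-modules. This gives (2).
\end{proof}

Passing to the class of a representative as in (2), we get well defined maps
\[
\pi_{C,B}\colon (M_C)^{\fs_B}\to M_B .
\]
Put $M(B)=(M_B)^{\fl_B}$. Since $\fl_B\subset\fl_C$, the map $\pi_{C,B}$ sends $M(C)$ to $M(B)$, and these maps are transitive. The torus $T$ acts trivially on $M(B)$. So each $w\in W$ gives a map $M(B)\to M(wB)$, compatible with $\pi$.

We apply all this to $S(\g)$ degree by degree. The form identifies $S(\g^{(k)})$ with the polynomial functions on $\g^{(k)}$. Let
\[
Z_k=S(\g^{(k)})^{\g^{(k)}} .
\]

\begin{lemma}\label{lmS}
One has $S(\g)(B_k)=Z_k$, and $\pi_{B_k,B_{k+1}}\colon Z_k\to Z_{k+1}$ is the restriction of functions.
\end{lemma}

\begin{proof}
The orthogonal complement of $\g^{(k)}$ is the sum of $\fq_{B_k}$ and of the root spaces not orthogonal to $B_k$. None of its elementary summands has type containing $B_k$. By Lemma~\ref{lmadm} the same holds for the ideal which it generates in $S(\g)$. This ideal is a $\fk$-stable complement to $S(\g^{(k)})$, and we apply Lemma~\ref{lmfib}.
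\end{proof}

\section{Values of cocycles}

For a $G$-module $M$, the relative cohomology $H^\bullet(\g,\g_0;M)$ is $\operatorname{Ext}^\bullet_G(\C,M)$. It is computed by the following complex, see \cite{BKN}. The space $C^i(\g,\g_0;M)$ consists of the $G_0$-equivariant polynomial maps $c\colon\g_1\to M$ homogeneous of degree $i$, and
\[
(\partial c)(x)=x\,c(x).
\]
The same description holds for the pair $(\fk,\h)$. If $c$ is a cocycle and $x\in X_B$, then $c(x)$ defines an element $[c(x)]\in M_x$, which depends only on the cohomology class of $c$.

\begin{lemma}\label{lminv}
For any $G$-module $M$ and any cocycle $c\in C^i(\g,\g_0;M)$, the element $[c(x)]$ is annihilated by the centralizer of $x$ in $\g$.
\end{lemma}

\begin{proof}
For even elements of the centralizer this follows from equivariance. For an odd element $z$, differentiate the identity $x\,c(x)=0$ in the direction $z$. This gives $z\,c(x)\in xM$.
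\end{proof}

We consider collections of polynomial maps $\varphi_B$, defined on $\h_B$ and with values in $M_B$, such that
\begin{equation}\label{comp}
\varphi_B|_{\h_C}=\pi_{C,B}\circ\varphi_C\qquad\text{for }C\subset B .
\end{equation}

\begin{lemma}\label{lmK}
Let $M$ be admissible. Then $H^i(\fk,\h;M)=0$ for odd $i$. The formula
\begin{equation}\label{val}
[c(x)]=\varphi_B(x^2),\qquad x\in X_B,
\end{equation}
identifies $H^{2p}(\fk,\h;M)$ with the space of collections of homogeneous polynomial maps $\varphi_B\colon\h_B\to(M_B)^{\fk}$ of degree $p$, indexed by $B\subset A$ and satisfying \eqref{comp}.
\end{lemma}

\begin{proof}
The statement involves only the action of $\fk$, so we may assume that $M$ is elementary of type $C$. Write $\fk=\fq_C\oplus\fk'$ with $\fk'=\fq_{A\setminus C}\oplus\fz$. The $\h$-invariant polynomials on $(\fq_C)_1$ are the polynomials in $x^2$. Hence
\begin{equation}\label{kunneth}
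C^\bullet(\fk,\h;M)=\C[\h_C]\otimes C^\bullet(\fk',\fk'_0;M),
\end{equation}
where the first factor has zero differential. The module $M$ is injective over $\fk'$, so the cohomology of the second factor is $M^{\fk}$, placed in degree $0$. Thus $H^\bullet(\fk,\h;M)=\C[\h_C]\otimes M^{\fk}$.

On the other hand, $M_B=M$ for $B\subset C$, and $M_B=0$ for all other $B\subset A$. So a collection satisfying \eqref{comp} is determined by $\varphi_C\in\C[\h_C]\otimes M^\fk$, which is arbitrary. The two descriptions are matched by \eqref{val}.
\end{proof}

Let $F^p(M)$ be the space of $W$-invariant collections of homogeneous polynomial maps $\varphi_B\colon\h_B\to M(B)$ of degree $p$, indexed by all $B\in S$ and satisfying \eqref{comp}.

\begin{corollary}\label{corPhi}
For admissible $M$, formula \eqref{val} defines a map
\[
\Phi\colon H^{2p}(\g,\g_0;M)\to F^p(M).
\]
\end{corollary}

\begin{proof}
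Restrict a cocycle to $\fk$. Lemma~\ref{lmK} gives $\varphi_B$ for $B\subset A$. Its values are $\fk$-invariant. By \eqref{orth} and Lemma~\ref{lminv} they are also annihilated by $\g_\beta$ for $\beta\perp B$, $\beta\notin B$. So they lie in $M(B)$. Every $B\in S$ is conjugate to a subset of $A$, and the cocycle is $G_0$-equivariant. Hence all $\varphi_B$ exist and satisfy \eqref{comp}. They are determined by \eqref{val}, so the collection is $W$-invariant.
\end{proof}

\section{Invariant polynomials and the main theorems}

\begin{theorem}\label{threl}
Let $M$ be admissible. Then $H^i(\g,\g_0;M)=0$ for odd $i$, and $\Phi\colon H^{2p}(\g,\g_0;M)\to F^p(M)$ is an isomorphism for every $p$.
\end{theorem}

For the absolute cohomology we need more notation. Let $W_k$ be the stabilizer of $B_k$ in $W$. Let $y_1,\dots,y_k$ be the coordinates on $\h_{B_k}$ in the basis $h_{\alpha_1},\dots,h_{\alpha_k}$. Put
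\[
R=\C[\g_0]^{G_0}=\C[\h]^W,\qquad R_k=\C[y_1,\dots,y_k]^{W_k}.
\]
Call $k\le d$ \emph{special} in the following two situations, and define an involution $\sigma$ of $Z_k$:
\begin{enumerate}
\item[(a)] $\g=\osp(2m|2n)$ and $1\le k<m$; here $\sigma$ is induced by the reflection $\varepsilon_m\mapsto-\varepsilon_m$;
\item[(b)] $\g=D(2,1;a)$ or $F(4)$ and $k=1$; here $\sigma$ is $(-1)^r$ in degree $r$.
\end{enumerate}
If $k$ is not special, put $\sigma=1$. Let $Z_k^{\pm}$ be the eigenspaces of $\sigma$. Put $Z_{d+1}=0$ and
\[
J_k=\Ker\,(Z_k^+\to Z_{k+1}).
\]

We use the following results of Sergeev \cite{Se}. An invariant polynomial is determined by its restriction to the Cartan subalgebra. For $\gl(m|n)$, $\fsl(m|n)$ with $m\neq n$, and $\osp(2m+1|2n)$, the invariants are generated by the supertraces of powers in the standard module. For $\osp(2m|2n)$, $m\ge1$, these supertraces generate the invariants which are even in $\varepsilon_m$. The restrictions of the invariants which are odd in $\varepsilon_m$ are exactly the polynomials
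\begin{equation}\label{pf}
\varepsilon_1\cdots\varepsilon_m\prod_{i,j}(\varepsilon_i^2-\delta_j^2)\cdot f,
\end{equation}
where $f$ is a symmetric polynomial in the $\varepsilon_i^2$ and in the $\delta_j^2$. The corresponding statements for the classical Lie algebras are standard.

\begin{lemma}\label{lmZ}
Let $0\le k\le d$.
\begin{enumerate}
\item The restriction $R\to R_k$ is surjective. The ring $R_k$ is polynomial, with generators of degrees $1,2,\dots,k$ for $\gl$ and $\fsl$, of degrees $2,4,\dots,2k-2,k$ for $\g=\osp(2k|2n)$, and of degrees $2,4,\dots,2k$ otherwise.
\item $(\C[y_1,\dots,y_k]\otimes Z_k)^{W_k}=(R_k\otimes Z_k^+)\oplus(y_1\cdots y_kR_k\otimes Z_k^-)$.
\item The image of $Z_0\to Z_k$ is $Z_k^+$. The map $Z_k\to Z_{k+1}$ is zero on $Z_k^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. The group $W_k$ acts on the $y_i$ by all permutations for $\gl$ and $\fsl$. For $\osp(2k|2n)$ it acts by the signed permutations with an even number of sign changes. In the other cases it acts by all signed permutations. Indeed, in the orthosymplectic case $y_i$ changes sign when both $\varepsilon_i$ and $\delta_i$ do. In the exceptional cases $W_1$ is generated by $-1$ and the Weyl group of $\g^{(1)}$.

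This gives the degrees in (1). In the non-exceptional cases the non-zero $\varepsilon$-coordinates of $\sum y_ih_{\alpha_i}$ are $y_1,\dots,y_k$, up to a common factor. So the generators of $R_k$ are restrictions of the usual invariants of the first factor of $\g_0$. In the exceptional cases use the quadratic invariant of an $\fsl(2)$-factor.

The action of $W_k$ on $Z_k$ can be read on the Cartan subalgebra. It is trivial if $k$ is not special. If $k$ is special, an element which changes the signs of $s$ of the $y_i$ acts as $\sigma^s$. In case (a) this holds because the total number of sign changes of the $\varepsilon_i$ is even. This proves (2).

By (2), the image of $Z_0$ lies in $Z_k^+$. In the non-exceptional cases $Z_k^+$ is generated by supertraces, which extend to $\g$. For $D(2,1;a)$ and $G(3)$ it is generated by the quadratic form. For $F(4)$ we have $Z_1^+=\C[c_2,c_3^2]$, where $c_2,c_3$ are the basic invariants of $\fsl(3)$, and $c_2$ extends to $\g$. An element $v\in\g^{(1)}$ commutes with a root vector of $\alpha_1$, which has no homology on $(\g^{(1)})^\perp$. Hence the supertrace of $(\ad v)^6$ on $\g$ equals its trace on $\fsl(3)$. In terms of the eigenvalues $t_i$ of $v$ this trace is $2\sum_{i<j}(t_i-t_j)^6$, which is not proportional to $c_2^3$. So $c_3^2$ also extends.

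The last assertion needs proof only in case (a). There it follows from \eqref{pf}, since $\varepsilon_{k+1}$ vanishes on the Cartan subalgebra of $\g^{(k+1)}$.
\end{proof}

Part (3) is known; for the corresponding map between the centers of enveloping algebras see \cite[Section 6]{DS} and \cite{GHSS}.

Take the list of degrees of the generators of $R$, and remove from it the $k$ degrees given in Lemma~\ref{lmZ}(1). Let $\Lambda_k$ be the exterior algebra with one generator of degree $2e-1$ for each remaining entry $e$. Thus $\Lambda_0=H^\bullet(\g_0)$. Recall that symmetrization identifies the adjoint module $U(\g)$ with $S(\g)$.

\begin{theorem}\label{thabs}
Let $\g$ be as in \eqref{list}. There is an isomorphism of graded spaces
\[
HH^\bullet(U(\g))=\bigoplus_{r\geq0}H^\bullet(\g;S^r(\g))\cong\bigoplus_{k=0}^d\,(J_k\oplus Z_k^-)\otimes\Lambda_k ,
\]
where $J_k$ is placed in cohomological degree $0$ and $Z_k^-$ in cohomological degree $2k$. The summand $H^\bullet(\g;S^r(\g))$ corresponds to the polynomials of degree $r$ in $J_k$ and $Z_k^-$.
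\end{theorem}

\begin{remark}
For $r=0$ we get $H^\bullet(\g)\cong\Lambda_d$. The modules $S^r(\g)$ are self-dual, so the same formula gives the Hochschild homology of $U(\g)$.
\end{remark}

\section{Localization and the proof of Theorem~\ref{threl}}

Let $K\subset G$ be the subgroup with Lie superalgebra $\fk$ and $K_0=T$. Then $Y=G/K$ is a smooth affine supervariety with underlying variety $Y_0=G_0/T$. The next result is proved in \cite{SS1} for $\gl(m|n)$ and in defect one, and in \cite{SV} in general; see also \cite{SSV}.

\begin{theorem}[Serganova, Sherman, Vaintrob]\label{thsplit}
There is a homomorphism of $G$-modules $\tau\colon\C[Y]\to\C$ with $\tau(1)=1$.
\end{theorem}

In those papers it is stated for the defect subgroup $D\subset K$, which corresponds to $\fs_A$. Our version follows, because $\C[G/K]\subset\C[G/D]$.

Since $Y$ is affine, induction from $K$ to $G$ is exact. By Shapiro's lemma, restriction to $\fk_1$ followed by evaluation at the base point is a quasi-isomorphism
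\begin{equation}\label{shap}
C^\bullet(\g,\g_0;M\otimes\C[Y])\to C^\bullet(\fk,\h;M).
\end{equation}
So Theorem~\ref{thsplit} shows that $H^\bullet(\g,\g_0;M)\to H^\bullet(\fk,\h;M)$ is injective. By Lemma~\ref{lmK}, the odd cohomology vanishes and $\Phi$ is injective. It remains to prove surjectivity.

Let $B\in S$. Call $x\in X_B$ \emph{regular} if the centralizer of $y=x^2$ in $\g$ is $\fl_B$. Such elements are dense in $X_B$. Fix one of them. The centralizer $L_0$ of $y$ in $G_0$ is connected. Let $L\subset G$ be the subgroup with Lie superalgebra $\fl_B$ and underlying group $L_0$.

Suppose that $w\in W$ satisfies $w^{-1}B\subset A$. Then $\fs_B\subset w(\fk)\subset\fl_B$. So the $L$-orbit of the point $wK$ is a closed connected smooth subvariety $L/wKw^{-1}$ of $Y$, and the ideal $\fs_B$ acts on it trivially. Let $Y^x$ be the union of these orbits.

The following lemma is a case of the localization theorem of Serganova and Sherman \cite{SS2}. We give a direct proof.

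\begin{lemma}\label{lmloc}
For any $G$-module $M$, restriction to $Y^x$ induces an isomorphism
\[
(M\otimes\C[Y])_x\cong M_x\otimes\C[Y^x].
\]
\end{lemma}

\begin{proof}
Filter $\C[Y]$ and $\C[Y^x]$ by the powers of the ideal generated by odd functions. These filtrations are finite. We have $\operatorname{gr}\C[Y]=\Gamma(Y_0,\Lambda E^*)$, where $E$ is the bundle with fiber $\g_1/\Ad_g\fk_1$ at $gT$. The derivation $x$ lowers the filtration by at most one. On $\operatorname{gr}\C[Y]$ it induces the Koszul differential $\kappa$ of the section
\[
s(gT)=x\bmod\Ad_g\fk_1 .
\]
We claim that the surjection $\operatorname{gr}\C[Y]\to\operatorname{gr}\C[Y^x]$ is a quasi-isomorphism, where the target has zero differential.

First we find the zeros of $s$. If $\Ad_g^{-1}x\in\fk_1$, then $\Ad_g^{-1}y\in\h$. Conjugate elements of $\h$ are $W$-conjugate, so $g\in L_0w$ for some $w\in W$. By \eqref{orth} the group $L_0$ preserves $X_B$. Hence for $g\in L_0w$ the condition $\Ad_g^{-1}x\in\fk_1$ means that $w^{-1}B\subset A$. Thus the zero set of $s$ is $Y^x_0$.

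Write $\g=\fl_B\oplus\fm$ with $\fm=[y,\g]$. The operator $\ad x$ is invertible on $\fm$ and maps $\fl_B$ to $\fs_B$. At a point $gT\in Y_0^x$ the normal space to $Y^x_0$ is $\fm_0$, and the fiber of $E$ is
\[
\fm_1\oplus\bigl((\fl_B)_1/\Ad_g\fk_1\bigr).
\]
The second summand is the odd tangent space of $Y^x$. The derivative of $s$ is induced by $\ad x$, so it maps $\fm_0$ isomorphically onto $\fm_1$.

Take a local frame of $E$ which is adapted to this decomposition along $Y^x_0$. The components of $s$ corresponding to $\fm_1$ form a regular sequence generating the ideal of $Y_0^x$. The other components lie in the square of this ideal. We can make them zero by a change of frame which is the identity on $Y_0^x$. Now the Koszul complex is the tensor product of a resolution of $\mathcal O_{Y^x_0}$ with the exterior algebra on the remaining generators. Outside $Y^x_0$ it is exact. This proves the claim.

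Let $\mathcal I$ be the ideal of $Y^x$. By the claim, $\kappa$ is exact on $M\otimes\operatorname{gr}\mathcal I$. It commutes with the semisimple operator $y$, so it is also exact on the $y$-invariants. The action of $x$ on $M$ preserves the filtration, hence $\kappa$ is the leading term of $x$ on $M\otimes\mathcal I$. The filtration is finite, therefore $(M\otimes\mathcal I)_x=0$. The lemma follows from the long exact sequence, since $x$ acts on $\C[Y^x]$ by zero.
\end{proof}

Now let $M$ be admissible and $\varphi\in F^p(M)$. By Lemma~\ref{lmK} the maps $\varphi_B$, $B\subset A$, define a class in $H^{2p}(\fk,\h;M)$. Choose a cocycle $\tilde c\in C^{2p}(\g,\g_0;M\otimes\C[Y])$ whose image $c$ under \eqref{shap} represents this class.

\begin{lemma}\label{lmconst}
For every $B\in S$ and every regular $x\in X_B$,
\[
[\tilde c(x)]=\varphi_B(x^2)\otimes1\quad\text{in }(M\otimes\C[Y])_x .
\]
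\end{lemma}

\begin{proof}
By Lemma~\ref{lmloc} we may regard the difference $f$ of the two sides as a function on $Y^x$ with values in $M_x$. Let $w^{-1}B\subset A$, and use the same letter for a representative of $w$ in $G_0$. By equivariance, the value of $\tilde c(x)$ at the point $wK$ is $w\,c(w^{-1}x)$. Its class in $M_x$ is
\[
w\,\varphi_{w^{-1}B}(w^{-1}x^2)=\varphi_B(x^2),
\]
because $\varphi$ is $W$-invariant. So $f$ vanishes at $wK$.

Consider the root spaces $\g_\beta$ with $\beta\perp B$, $\beta\notin B$. They annihilate $f$, by Lemma~\ref{lminv} and because $\varphi_B$ takes values in $M(B)$. They also span the tangent space of $Y^x$ at $wK$. If $f$ vanishes at this point to order $j\geq1$, then so do its derivatives along these vector fields, since they are obtained by applying operators on $M_x$ to $f$. Hence $f$ vanishes to order $j+1$. Therefore $f$ vanishes to infinite order, and it is zero on the orbit of $wK$. These orbits cover $Y^x$.
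\end{proof}

The cocycle $(1\otimes\tau)\tilde c$ takes values in $M$. By Lemma~\ref{lmconst} its value at each regular $x\in X_B$ is $\varphi_B(x^2)$. Regular elements are dense, so $\Phi$ maps its class to $\varphi$. This completes the proof of Theorem~\ref{threl}.

\section{The Koszul complex and the proof of Theorem~\ref{thabs}}

The ring $R$ acts on relative cochains by $(f c)(x)=f(x^2)c(x)$. Thus a polynomial of degree $e$ has cohomological degree $2e$. Under $\Phi$ this action becomes multiplication of $\varphi_B$ by $f|_{\h_B}$. We regard each $R_k$ as a quotient of $R$.

\begin{lemma}\label{lmmod}
There is an isomorphism of graded $R$-modules
\[
H^\bullet(\g,\g_0;S(\g))\cong\bigoplus_{k=0}^dR_k\otimes(J_k\oplus Z_k^-),
\]
with $J_k$ in degree $0$ and $Z_k^-$ in degree $2k$. It respects the grading of $S(\g)$.
\end{lemma}

\begin{proof}
All pairs $C\subset B$ of given ranks are $W$-conjugate, since $W_k$ contains all permutations of $\alpha_1,\dots,\alpha_k$. So by Theorem~\ref{threl} and Lemma~\ref{lmS}, the left side is the space of sequences
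\[
\varphi_k\in(\C[y_1,\dots,y_k]\otimes Z_k)^{W_k},\qquad 0\le k\le d,
\]
such that $\varphi_{k+1}|_{y_{k+1}=0}$ is the image of $\varphi_k$ under $Z_k\to Z_{k+1}$.

By Lemma~\ref{lmZ}(3) we can choose a graded linear lifting $J_k\to Z_0$. To $z\in J_k$ we assign the sequence of restrictions of its lift. To $z\in Z_k^-$ we assign the sequence with $\varphi_k=y_1\cdots y_k\otimes z$ and all other terms zero. It satisfies the conditions, by Lemma~\ref{lmZ}(2) and (3).

In both cases $\varphi_j=0$ for $j>k$. An element of the kernel of $R\to R_k$ vanishes on $\h_{B_j}$ for $j\le k$, so it annihilates these sequences. We obtain a homomorphism from the right side to the left side.

Take a non-zero element of the right side, and let $k$ be the largest index of a non-zero component. The $k$-th term of its image comes from this component alone and is non-zero. So the homomorphism is injective.

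Conversely, let $\varphi_k$ be the last non-zero term of a sequence. Then $\varphi_k$ is killed by $Z_k\to Z_{k+1}$. By Lemma~\ref{lmZ}(2) and (3) it lies in $(R_k\otimes J_k)\oplus(y_1\cdots y_kR_k\otimes Z_k^-)$. Subtracting the image of an element of the $k$-th summand, we get a sequence whose terms vanish from the $k$-th one on. Surjectivity follows by induction.
\end{proof}

Let $p_1,\dots,p_l$ be homogeneous generators of $R$, of degrees $e_1,\dots,e_l$. For a differential graded $R$-module $N$ form the complex
\[
\mathcal K(N)=N\otimes\Lambda(\xi_1,\dots,\xi_l),\qquad\deg\xi_j=2e_j-1,\qquad\partial\xi_j=p_j .
\]
We use the theorem of Chevalley and Koszul, see \cite[Section 5]{AM}. It says that for a $\g_0$-differential module over the Weil algebra of $\g_0$, the subcomplex of invariants is quasi-isomorphic to $\mathcal K$ of the basic subcomplex, by a map extending the inclusion of the latter.

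Apply it to the full cochain complex of $\g$ with coefficients in $M$. The Weil algebra acts by means of the projection $\g\to\g_0$, whose curvature is $x\mapsto x^2$ up to a non-zero factor. The basic subcomplex is the relative complex. Since $\g_0$ acts semisimply, we obtain
\begin{equation}\label{CK}
H^\bullet(\g;M)=H^\bullet\bigl(\mathcal K(C^\bullet(\g,\g_0;M))\bigr).
\end{equation}

\begin{lemma}\label{lmdeg}
If $M$ is admissible, then
\[
H^\bullet(\g;M)\cong\Tor^R\bigl(H^\bullet(\g,\g_0;M),\C\bigr),
\]
where the right side has the total grading of the Koszul complex.
\end{lemma}

\begin{proof}
The filtration of $\mathcal K(N)$ by the degree in the $\xi_j$ is finite. It gives a spectral sequence, functorial in $N$, with first term $\mathcal K(H(N))$ and second term $\Tor^R(H(N),\C)$. We must show that it degenerates at the second term for $N=C^\bullet(\g,\g_0;M)$.

By Theorem~\ref{thsplit}, this $N$ is a direct summand of $C^\bullet(\g,\g_0;M\otimes\C[Y])$ as a differential $R$-module. The quasi-isomorphism \eqref{shap} is $R$-linear. So it suffices to prove degeneration for the complex \eqref{kunneth} of an elementary module.

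Map the second factor in \eqref{kunneth} to $M^\fk$, by zero in positive degrees and by any linear projection in degree zero. We get an $R$-linear quasi-isomorphism of \eqref{kunneth} onto $\C[\h_C]\otimes M^\fk$. The latter has zero differential, so its spectral sequence degenerates at the second term.
\end{proof}

The map $R\to R_k$ is a surjection of graded polynomial rings. Hence its kernel is generated by a part of a system of homogeneous generators of $R$, and
\[
\Tor^R(R_k,\C)=\Lambda_k .
\]
Theorem~\ref{thabs} now follows from Lemmas~\ref{lmmod} and~\ref{lmdeg}.

\section{Application to deformations}

\begin{corollary}\label{corlow}
Let $\g$ be a simple superalgebra from \eqref{list}.
\begin{enumerate}
\item For $\fsl(m|n)$ and $\osp(2|2n)$ one has $HH^1(U(\g))\cong J_0$ and $HH^2(U(\g))=0$.
\item For $\osp(2m+1|2n)$ and $G(3)$ one has $HH^1(U(\g))=HH^2(U(\g))=0$.
\item For $\osp(2m|2n)$ with $m\ge2$, $D(2,1;a)$ and $F(4)$ one has $HH^1(U(\g))=0$ and $HH^2(U(\g))\cong Z_1^-$.
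\end{enumerate}
\end{corollary}

\begin{proof}
In cases (1) and (2) there are no special $k$. In case (1) the algebra $\Lambda_0$ has one generator of degree $1$, and $\Lambda_k$ for $k\geq1$ has none. In cases (2) and (3) the algebra $\g_0$ is semisimple, so all generators of $\Lambda_k$ have degree at least $3$. Now apply Theorem~\ref{thabs}.
\end{proof}

The vanishing in (1) is the theorem of Su and Zhang \cite{SuZ}. In case (3) the space $Z_1^-$ is infinite-dimensional. For $\osp(2m|2n)$ it consists of the polynomials \eqref{pf} for $\osp(2m-2|2n-2)$, and its lowest degree is $(m-1)(2n-1)$. For $D(2,1;a)$ it is the space of odd polynomials in one variable. For $F(4)$ it is $c_3\C[c_2,c_3^2]$. All these classes have even parity.

A formal deformation of $U(\g)$ is a structure of associative superalgebra over $\C[[t]]$ on $U(\g)[[t]]$ which reduces to the given one at $t=0$. We call $U(\g)$ \emph{rigid} if all its formal deformations are trivial. We use the standard obstruction theory of \cite{Ge}.

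\begin{theorem}\label{thrig}
Let $\g$ be a simple basic classical Lie superalgebra with $\g_1\ne0$. Then $U(\g)$ is rigid iff $\g$ is $\fsl(m|n)$ with $m\ne n$, $\osp(2m+1|2n)$, $\osp(2|2n)$ or $G(3)$.

If $\g$ is $\osp(2m|2n)$ with $m\geq2$, $D(2,1;a)$ or $F(4)$, then every class in $HH^2(U(\g))$ is the first order term of a formal deformation.
\end{theorem}

\begin{proof}
In cases (1) and (2) of Corollary~\ref{corlow} the second group vanishes, so $U(\g)$ is rigid.

The only basic classical superalgebras missing from \eqref{list} are $\psl(n|n)$, $n\ge2$. Let $z\in\fsl(n|n)$ be the identity matrix. The quotient of $U(\fsl(n|n))[[t]]$ by $z-t$ is a formal deformation of $U(\g)$. Its first order term is the class of a non-split central extension. This class is non-zero in $H^2(\g;U(\g))$, since $\C$ is a direct summand of $U(\g)$. So $U(\g)$ is not rigid.

In case (3) we have $HH^2(U(\g))\ne0$, so it remains to prove the last assertion. Write $U=U(\g)$ and $U_0=U(\g_0)$. Let $D^\bullet$ be the complex of relative Hochschild cochains, that is, of $U_0$-bimodule maps
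\[
U\otimes_{U_0}\dots\otimes_{U_0}U\to U .
\]
It is a subcomplex of the Hochschild complex, closed under the Gerstenhaber bracket, see \cite{GS}. The functor $N\mapsto N\otimes U$ from $\g$-modules to $U$-bimodules is left adjoint to taking the adjoint action. It transforms the relative bar resolution of $\C$ into the relative bar resolution of $U$. Hence the cohomology of $D^\bullet$ is $H^\bullet(\g,\g_0;U)$, and the inclusion of $D^\bullet$ induces the natural map to $H^\bullet(\g;U)$.

Since $\g_0$ is semisimple, all $\xi_j$ have degree at least $3$. By \eqref{CK}, every class in $HH^2(U)$ is represented by a cocycle $\mu_1\in D^2$. We solve the associativity equation for $t\mu_1+t^2\mu_2+\cdots$ order by order, with all $\mu_i\in D^2$. The obstruction at each step lies in $H^3(\g,\g_0;U)$, which is zero by Theorem~\ref{threl}.
\end{proof}

\begin{example}
For $\g=\osp(2m|2)$, $m\geq2$, the lowest class can be written down directly. Here $\g_0=\so(V)\oplus\fsl(2)$ and $\g_1=V\otimes\C^2$, with $\dim V=2m$. Let $\Omega\in\Lambda^2V\otimes\so(V)$ be the canonical invariant element, and let $\omega$ be a basis vector of $\Lambda^{2m}V$. For $x=u\otimes e_1+v\otimes e_2$ define $c(x)\in S^{m-1}(\so(V))$ by
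\[
u\wedge v\wedge\Omega^{m-1}=\omega\otimes c(x).
\]
The map $c$ is quadratic and $G_0$-equivariant. Applying $x$ to the second factor of $\Omega$ gives an element of $(u\wedge V+v\wedge V)\otimes\g_1$. Therefore $x\,c(x)=0$, and $c$ is a cocycle. Its value at $x\in X_{B_1}$ is a non-zero multiple of $y_1$ times the Pfaffian of $\so(2m-2)$, so its class is non-zero.

For $m=2$ this cocycle takes values in $\g$, and it moves $\osp(4|2)$ in the family $D(2,1;a)$. For $m>2$ it adds a term of degree $m-1$ to the bracket of two odd elements.
\end{example}

\end{document}
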